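\documentclass[12pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{keywords}{Keywords}
\newtheorem{question}{Question}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\is}{\operatorname{is}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Primitive and induced irreducible representations of minimax nilpotent groups of arbitrary class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for every field $k$, the minimax nilpotent groups all of whose irreducible representations over $k$ are induced from primitive ones. The only obstruction is a section $B_p=(C_{p^\infty}\times C_{p^\infty})\rtimes\Z$ with $p\ne\chr k$. Let $G$ be a torsion-free minimax nilpotent group of any class, and let $k$ be an infinite finitely generated field with $\chr k\notin Sp(G)$. We prove that all faithful irreducible representations of $G$ over $k$ are induced from primitive representations with finitely generated image if and only if no subgroup meeting the centre of $G$ trivially has a quotient $B_p$. The condition holds in class $2$, where the conclusion is due to Tushev, and it can fail in every higher class. This settles three questions of Tushev. We also prove that a nilpotent group of finite abelian total rank with a faithful primitive irreducible representation, over any field, is finitely generated modulo its centre.
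\begin{keywords}
minimax nilpotent groups, primitive representations, Dieudonn\'e determinant
\end{keywords}
\end{abstract}

\section{Introduction}

We write $Z(G)$, $G'$ and $r_0(G)$ for the centre, the derived subgroup and the torsion-free rank of a nilpotent group $G$, and $t(G)$ for its torsion subgroup. The group $G$ is minimax when it is built from cyclic and quasi-cyclic groups by finitely many extensions. It has finite abelian total rank, or is a FATR-group, when $r_0(G)<\infty$ and $t(G)$ is a Chernikov group. Minimax nilpotent groups are FATR-groups, and their sections are again minimax (see \cite{LeRo}). The set of primes $p$ for which some section of $G$ is an infinite $p$-group is denoted by $Sp(G)$.

Throughout, $k$ is a field and modules are right modules. A $kG$-module $M$ is induced from a $kN$-submodule $W$, where $N\le G$, when
\[
M=W\otimes_{kN}kG=\bigoplus_{t}Wt,
\]
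with $t$ running over a right transversal for $N$ in $G$. We call $M$ primitive if this happens only for $N=G$, and semiprimitive if it happens only for $|G:N|<\infty$. The same words apply to representations. The subgroup $N$ controls a right ideal $I$ of $kG$ if $I=(I\cap kN)kG$.

Our starting point is the main theorem of Tushev \cite{T25}. Let $G$ be torsion-free, minimax and nilpotent of class $2$, and let $k$ be finitely generated with $\chr k\notin Sp(G)$. Then each faithful irreducible representation of $G$ over $k$ is induced from a representation $\psi$ with finitely generated image \cite[Theorem 5.2.2]{T25}, and in characteristic zero $\psi$ can be chosen primitive \cite[Corollary 5.2.3]{T25}. The following questions were left open there and in \cite{T22}.

\begin{question}[{\cite[Question 1.1]{T25}}]\label{Q1}
Can the restriction on the class be removed, with $\psi$ both primitive and of finitely generated image?
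\end{question}

\begin{question}[{\cite[Questions 1 and 2]{T22}}]\label{Q2}
Over an arbitrary field, must an irreducible representation of a finitely generated nilpotent group be induced from a primitive one? Does this hold for minimax nilpotent groups?
\end{question}

The answers depend on a single group for each prime $p$, namely the minimax nilpotent group of class $2$
\begin{equation}\label{Bp}
B_p=(C_{p^\infty}\times C_{p^\infty})\rtimes\langle t\rangle,\qquad (a,z)^t=(a,az),
\end{equation}
where $t$ has infinite order. In Section 5 we prove the following, with no restriction on the nilpotency class.

\begin{itemize}
\item If a nilpotent FATR-group $G$ has a faithful primitive irreducible representation over $k$, then $G/Z(G)$ is finitely generated. If $k$ is finitely generated and $\chr k\notin Sp(G)$, then so is $G$. For torsion-free $G$, semiprimitivity suffices (Theorem \ref{main}).
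\item All irreducible representations over $k$ of a minimax nilpotent group are induced from primitive ones if and only if the group has no section $B_p$ with $p\ne\chr k$ (Theorem \ref{all}). So the first part of Question \ref{Q2} has a positive answer and the second a negative one.
\item For a torsion-free minimax nilpotent group $G$ and an infinite finitely generated field $k$ with $\chr k\notin Sp(G)$, Question \ref{Q1} has a positive answer if and only if no subgroup $L$ with $L\cap Z(G)=1$ maps onto a group $B_p$ (Theorem \ref{faithful}). The unitriangular groups $UT_n(\Z[1/p])$, $n\ge4$, are counterexamples.
\end{itemize}

Theorem \ref{faithful} also gives an exact criterion over the remaining infinite finitely generated fields, and over algebraically closed fields. For faithful representations over other fields we obtain a necessary condition and a sufficient one, which we do not claim to be equivalent. In class $2$ the sufficient condition always holds, so there induction from a primitive representation needs no hypothesis on the field (Corollary \ref{class2}).

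The proofs in \cite{T02,T22,T25} use commutative invariants which go back to Brookes \cite{Broo}; see also \cite{T25b}. In Section 3 we use instead the leading term of the Dieudonn\'e determinant of a group element acting semilinearly on a localization of the module. Such determinants have been used to define Newton polytopes over group rings; see Kielak \cite{Kiel}. Inducing from stabilizers of submodules is a technique of \cite{BBro,Broo}; see also \cite{BrGr}. From \cite{T25} we take the idea of studying a smallest normal subgroup over which the module is torsion, the Noetherian argument of Proposition \ref{fg}, and one theorem on abelian groups (Theorem \ref{kummer} below). Section 4 contains the consequences of the determinant argument for induced modules, and the construction of an exceptional module for $B_p$.

\section{Auxiliary results}

\subsection{Group-theoretic lemmas}

We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Let $G$ be nilpotent and $H\le G$. The elements with a positive power in $H$ form a subgroup $\is_G(H)$, and $H$ is dense if $\is_G(H)=G$. The elements with finitely many conjugates form a subgroup $\Delta(G)$.

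The following standard facts (see \cite{LeRo}) are used without comment. A dense subgroup of a finitely generated nilpotent group has finite index. A torsion-free nilpotent group has torsion-free upper central factors, and carries a total order invariant under left and right multiplication. If $r_0(G)<\infty$, then $G$ has a finitely generated dense subgroup; if moreover $t(G)$ is finite, then $G$ has a torsion-free normal subgroup of finite index.

\begin{lemma}\label{groups}
Let $G$ be a nilpotent group. Then:

(i) $\Delta(G)\le\is_G(Z(G))$;

(ii) a normal subgroup $U$ with $U\le\is_G([U,G])$ is torsion;

(iii) if $G$ is a FATR-group, then $t(G/Z(G))$ is Chernikov, and it has elements of prime order $p$ only if $Z(G)$ does;

(iv) if $G$ is finitely generated, then $|G:L|$ is bounded in terms of $G$ and $|G:LG'|$ for all subgroups $L$ with $|G:LG'|<\infty$.
\end{lemma}

\begin{proof}
(i) The normal closure of an element of $\Delta(G)$ is finitely generated and centre-by-finite, so it has a free abelian characteristic subgroup of finite index. On this subgroup $G$ acts as a finite unipotent group, hence trivially.

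(ii) We may assume that $G$ is torsion-free. If $U\le Z_i(G)$ with $i\ge1$, then $U\le\is_G(Z_{i-1}(G))=Z_{i-1}(G)$. Hence $U=1$.

(iii) Commutation embeds $Z_{i+1}(G)/Z_i(G)$ in $\Hom(G,Z_i(G)/Z_{i-1}(G))$, and $G/G^pG'$ is finite for each prime $p$. By induction, each upper central factor has finitely many elements of order $p$, and has none if $Z(G)$ has none. The assertion follows.

(iv) Let $n=|G:LG'|$ and let $\gamma_i$ be the terms of the lower central series. Commutators of weight $i$ are multilinear modulo $\gamma_{i+1}$, so $(L\cap\gamma_i)\gamma_{i+1}$ contains the $n^i$-th powers of all elements of $\gamma_i$. This bounds the indices $|\gamma_i:(L\cap\gamma_i)\gamma_{i+1}|$, whose product is $|G:L|$.
\end{proof}

\begin{lemma}\label{sections}
Let $G$ be a minimax nilpotent group and let $p$ be a prime.

(i) If $G$ has a non-central quasi-cyclic $p$-subgroup, then some subgroup $L$ with $Z(L)$ torsion maps onto $B_p$.

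(ii) If $G/Z(G)$ has a quasi-cyclic $p$-subgroup, then some subgroup $L$ with $L'$ torsion maps onto $B_p$.
\end{lemma}

\begin{proof}
(i) Let $E$ be the largest divisible $p$-subgroup of $G$. It is abelian and normal, and we write it additively. Choose $g\in G$ not centralizing $E$. Then $\nu=g-1$ is a nonzero nilpotent endomorphism of $E$. Let $j$ be maximal with $E\nu^j\ne0$. The divisible group $E\nu^{j-1}$ contains a quasi-cyclic subgroup $Q$ with $Q\nu\ne0$, and $Q\nu^2=0$. For $m\neq 0$ the element $g^m$ acts on $Q$ by $a\mapsto a+m(a\nu)$, which is not the identity. So $g$ has infinite order and $L=(Q+Q\nu)\rtimes\langle g\rangle$ has torsion centre.

Identify $Q$ with $C_{p^\infty}$. The rules $(a,z)\mapsto a+z\nu$ and $t\mapsto g$ define an epimorphism $B_p\to L$. Its kernel is finite, because $a+z\nu=0$ implies $a\nu=0$, and $\nu$ has finite kernel on $Q$. Thus $L$ maps onto $B_p/(C_{p^n}\times C_{p^n})\cong B_p$ for large $n$.

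(ii) Put $Y=\is_G(Z(G))$, so that $[Y,G]\le t(G)$. Let $Z_0$ be a finitely generated torsion-free dense subgroup of $Z(G)$. The Chernikov group $Y/Z_0=t(G/Z_0)$ has a quasi-cyclic $p$-subgroup not contained in $Z(G)/Z_0$. This subgroup is not central in $G/Z_0$, because $[Y,G]\cap Z_0=1$. Apply the construction in (i) to $G/Z_0$ and take the preimage $L$. It is generated by a subgroup of $Y$ and one more element, so $L'\le[Y,G]\le t(G)$.
\end{proof}

\subsection{Ring-theoretic lemmas}

Let $M$ be an irreducible $kG$-module. We shall use the following elementary facts. If $M$ is induced from $W$, then $W$ is irreducible, and $W$ is semiprimitive when $M$ is. If $G$ permutes a family of nonzero subspaces of $M$ whose sum is direct, then $M$ is induced from any one of them, regarded as a module for its stabilizer. If $N$ controls $\ann_{kG}(u)$ for some $0\neq u\in M$, then $M$ is induced from $ukN$. Finally, a minimax nilpotent group has no infinite descending chain of subgroups with all indices infinite, so each of its irreducible modules is induced from a semiprimitive one.

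Hall's Nullstellensatz says that a central element of a polycyclic group acts algebraically on each irreducible module over any field (\cite{Hall}; see also \cite[Chap.~9]{McRo}). We need the following extension; compare \cite{Brown}.

\begin{lemma}\label{null}
Let $G$ be nilpotent with $r_0(G)<\infty$, let $Z$ be a central subgroup, and let $M$ be an irreducible $kG$-module. Then $kZ/\ann_{kZ}(M)$ is an algebraic field extension of $k$.
\end{lemma}

\begin{proof}
This ring embeds in the division ring $\operatorname{End}_{kG}(M)$. Suppose that $z\in Z$ is transcendental on $M$. Take $0\ne u\in M$ and a finitely generated dense subgroup $H$ containing $z$, and put $W=ukH$. Let $0\ne s\in k[z]$. There is a finitely generated $H_1\ge H$ with $us^{-1}\in W_1=ukH_1$, and then $W_1s^{-1}\le W_1$. As $|H_1:H|<\infty$, the $kH$-module $W_1$ is Noetherian. So the chain $W\le Ws^{-1}\le Ws^{-2}\le\cdots$ terminates, which gives $Ws=W$. Hence $z$ is transcendental on every irreducible quotient of $W$, contrary to Hall's theorem.
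\end{proof}

In the situation of Lemma \ref{null} we put
\begin{equation}\label{notation}
P=\ann_{kZ}(M),\qquad K=kZ/P,\qquad R=kG/PkG.
\end{equation}
Thus $M$ is an $R$-module and $R$ is a twisted group algebra of $G/Z$ over $K$. For $Z\le X\le G$ let $R_X$ be the image of $kX$ in $R$; the ring $R$ is free over $R_X$ on a transversal for $X$ in $G$.

A crossed product of a division ring and a polycyclic group is Noetherian \cite[Proposition 1.6]{Pass}. Hence $R_X$ is a directed union of Noetherian rings. If it is a domain, it is therefore an Ore domain, and we write $Q_X$ for its division ring of fractions. We say that $M$ is $X$-torsion, or $X$-torsion-free, if it is so as an $R_X$-module.

\begin{lemma}\label{ore}
Let $Z\le X\le G$ and suppose that $R_X$ is a domain.

(i) If $X_0\ge Z$ is dense in $X$, then every nonzero right ideal of $R_X$ has nonzero intersection with $R_{X_0}$. In particular, $M$ is $X$-torsion if and only if it is $X_0$-torsion.

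(ii) If $X$ is normal, then $R_X\setminus\{0\}$ is a right Ore set in $R$, with ring of quotients a crossed product $Q_X*(G/X)$. The module $M$ is either $X$-torsion or $X$-torsion-free.
\end{lemma}

\begin{proof}
(i) Let $0\ne s\in R_{X_1}$, where $X_1/Z$ is a finitely generated subgroup of $X/Z$, and put $X_2=X_1\cap X_0$. Both $R_{X_1}$ and $sR_{X_1}$ are free right $R_{X_2}$-modules of the same finite rank $|X_1:X_2|$. So $R_{X_1}/sR_{X_1}$ is a torsion $R_{X_2}$-module, and $sR_{X_1}\cap R_{X_2}\neq0$.

(ii) Let $f=\sum t_if_i$ with $t_i\in G$, $f_i\in R_X$, and let $0\ne s\in R_X$. There is $0\ne s'\in R_X$ with $f_is'\in s^{t_i}R_X$ for all $i$, and then $fs'\in sR$. This is the Ore condition, and the description of the ring of quotients follows. The $X$-torsion elements therefore form a submodule of $M$.
\end{proof}

If $X$ is normal and $M$ is $X$-torsion-free, then $M$ embeds in the $Q_X$-vector space $M_X=M\otimes_{R_X}Q_X$. The group $G$ acts on $M_X$ semilinearly: $(uq)g=(ug)q^g$. Every nonzero subspace of $M_X$ has nonzero intersection with $M$.

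The last result of this section is quoted. It extends a theorem of Segal \cite{Sega} on minimax groups.

\begin{theorem}[{\cite[Theorem 3.2.1]{T25}}]\label{kummer}
Let $k$ be finitely generated and let $A$ be an abelian FATR-group with $\chr k\notin Sp(A)$. If $\mathfrak p$ is a prime ideal of $kA$ with $A\cap(1+\mathfrak p)=1$, then $\mathfrak p$ is controlled by a finitely generated subgroup. In particular, $\mathfrak p$ is finitely generated.
\end{theorem}

\section{Determinants attached to semiprimitive modules}

In this section we keep the notation (\ref{notation}) and make the following assumptions.
\begin{itemize}
\item[(S1)] $G$ is nilpotent, $r_0(G)<\infty$, and $M$ is a semiprimitive irreducible $kG$-module.
\item[(S2)] $Z$ is a central subgroup acting faithfully on $M$, with $\Delta(G)\le\is_G(Z)$ and $|t(G):t(Z)|<\infty$.
\item[(S3)] $A$ is an abelian normal subgroup of $G$ which contains $Z$ and is a subgroup of finite index in $\is_G(Z)$, and $R_A$ is a field.
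\end{itemize}
The basic case is that of a torsion-free group $G$, a faithful module $M$, and $A=Z=Z(G)$. By (S2), we may regard $G$ as a group of units of $R$.

\subsection{Leading terms of determinants}

Let $A_0$ be either $Z$ or $A$, and let $F=R_{A_0}$. This field is algebraic over $K$, the group $G$ acts on it by $K$-automorphisms, and $F^*\cap G=A_0$.

Let $X\ge A_0$ be a normal subgroup with $X/A_0$ torsion-free. Since $X/A_0$ embeds in $G/\is_G(A_0)$, it has a total order invariant under multiplication and under conjugation by $G$. We have $R_X=\bigoplus Fx$, summed over a transversal for $A_0$ in $X$. For $0\ne f\in R_X$ let $\lambda(f)\in F^*X$ be the nonzero component of $f$ belonging to the least coset. The map $\lambda$ is multiplicative. Hence $R_X$ is a domain, and $\lambda$ extends to a homomorphism
\[
\lambda:Q_X^*\longrightarrow F^*X
\]
which commutes with conjugation by $G$.

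The Dieudonn\'e determinant \cite{Dieu} is a homomorphism $\det:GL_r(Q_X)\to Q_X^*/(Q_X^*)'$. It commutes with automorphisms of $Q_X$, and it sends a triangular matrix to the product of its diagonal entries and a permutation matrix to its sign.

Suppose that $M$ is $X$-torsion-free. Let $U\le M_X$ be a subspace with finite basis $\mathbf u=(u_1,\dots,u_r)$, and let $y\in G$ satisfy $Uy=U$. Write $\mathbf uy=\mathbf uT$ with $T\in GL_r(Q_X)$, and put
\[
\delta(\mathbf u,y)=\lambda(\det T)\in F^*X/(F^*X)'.
\]
For $B\in GL_r(Q_X)$, $x\in X$ and $g\in G$ we have
\begin{align}
\delta(\mathbf uB,y)&=b^{-1}\,\delta(\mathbf u,y)\,b^y,\quad\text{where } b=\lambda(\det B),\label{d1}\\
\delta(\mathbf u,yx)&=\delta(\mathbf u,y)\,x^r,\label{d2}\\
\delta(\mathbf ug,y^g)&=\delta(\mathbf u,y)^g,\label{d3}
\end{align}
because the matrices on the left are $B^{-1}TB^y$, $Tx$ and $T^g$ respectively.

\begin{proposition}\label{key}
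Let $X<N$ be normal subgroups of $G$ such that $A_0\le X$, the group $N/A_0$ is torsion-free and $N/X$ is infinite cyclic. Suppose that $M$ is $X$-torsion-free and $N$-torsion. Then:

(i) each element of $M$ lies in a finite-dimensional $N$-invariant subspace of $M_X$;

(ii) there are $n\in N\setminus X$ and a subgroup $G_0$ of finite index in $G$ such that $[n,G_0]\le N't(G)$; if $A_0=Z$, then even $[n,G_0]\le N'$.
\end{proposition}

\begin{proof}
(i) Let $yX$ generate $N/X$. Any $u\in M$ is annihilated by an element $\sum_{i=0}^dy^if_i$ with $f_i\in R_X$ and $f_d\ne0$. Then $y$ maps the span of $u,uy,\dots,uy^{d-1}$ into itself, and hence onto itself.

(ii) Let $U$ be a nonzero $N$-invariant subspace of least dimension $r$. It is an irreducible module over $Q_X*(N/X)$. The group $G$ permutes the homogeneous components of the socle of $M_X$ over this ring, and so it permutes their intersections with $M$. As $M$ is semiprimitive, the stabilizer $G_0$ of the component containing $U$ has finite index. Thus $Ug\cong U$ for all $g\in G_0$.

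The subgroup $\Omega=N'[F^*,G]$ is normal in $F^*G$, and $F^*N/\Omega$ is abelian. Put
\[
e(U)=y^r\delta(\mathbf u,y)^{-1}\in F^*N/\Omega .
\]
By (\ref{d1}), this element does not depend on the basis, so it depends only on the isomorphism class of $U$. By (\ref{d2}), it is unchanged when $y$ is replaced by another element of $yX$. As $G$ is nilpotent, it centralizes the infinite cyclic group $N/X$, so $y^g\in yX$. Now (\ref{d3}) gives $e(Ug)=e(U)^g$ for all $g\in G$. Therefore $G_0$ fixes $e(U)$.

Represent $e(U)$ by $cn$, with $c\in F^*$ and $n\in y^rX$. Then $n\notin X$. Since $F^*$ is central modulo $\Omega$, we obtain
\[
[n,G_0]\le\Omega\cap G=N'\,([F^*,G]\cap A_0).
\]
If $A_0=Z$, then $[F^*,G]=1$. In general, an element $a\in[F^*,G]\cap A_0$ lies in $[F_0^*,G]$ for some $G$-invariant finite extension $F_0$ of $K$ in $F$. So its norm from $F_0$ to $K$ is $1$. Some power $a^m$, $m\geq 1$, lies in $K$, and taking norms gives $a^{m[F_0:K]}=1$. Hence $a\in t(G)$.
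\end{proof}

\subsection{Torsion-freeness of semiprimitive modules}

By (S3), $G/A$ has finite torsion subgroup. Fix a normal subgroup $G_1\ge A$ of finite index in $G$ with $G_1/A$ torsion-free. Let $D$ be the intersection of the kernels of all homomorphisms $G\to\Z$ which are trivial on $Z$, and put $D_1=D\cap G_1$. Then $G'A\le D$. Since $r_0(G)<\infty$, finitely many of these homomorphisms suffice to define $D$, so $G/D$ is free abelian of finite rank.

\begin{theorem}\label{tf}
Under the assumptions (S1)--(S3), the module $M$ is $D_1$-torsion-free.
\end{theorem}

\begin{proof}
Call a normal subgroup $X$ of $G$ admissible if $A\le X\le D_1$. Suppose that $M$ is $Y$-torsion for some admissible $Y$, and choose $Y$ with $r_0(Y)$ minimal. As $R_A$ is a field, $Y\ne A$.

\emph{Step 1: $[Y,G]\le t(G)$.} Put $Y_0=[Y,G]A$, and choose a dense subgroup $N$ of $Y$ containing $Y_0$ with $N/Y_0$ finitely generated. Every subgroup between $Y_0$ and $Y$ is admissible. By Lemma \ref{ore}(i), $M$ is $N$-torsion.

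Let $J=\is_G([Y,G,G])$, and use bars for images in the torsion-free group $G/J$. Both $[\bar Y,\bar G]$ and $\bar A$ are central there, so $\bar Y_0$ is central. Consequently $(n,g)\mapsto[\bar n,\bar g]$ is bimultiplicative on $N\times G$, and $\bar N'$ is a finitely generated free abelian group. Put
\[
N_0=\{n\in N\mid[\bar n,\bar G]^m\le\bar N'\text{ for some }m\ge1\}.
\]
This is a subgroup containing $Y_0$, and $N/N_0$ is free abelian. If $N_0\ne N$, choose $X\ge N_0$ with $N/X$ infinite cyclic. By the minimality of $r_0(Y)$, the module $M$ is $X$-torsion-free. Proposition \ref{key}(ii), with $A_0=A$, then yields an element of $N_0$ outside $X$, which is absurd. So $N_0=N$.

Thus, for $n\in N$ and a suitable $m$, the map $g\mapsto[\bar n,\bar g]^m$ is a homomorphism from $G$ to the free abelian group $\bar N'$. It is trivial on $Z$, hence on $D$. As $\bar G$ is torsion-free, $[\bar N,\bar D]=1$. But $N\le D$, so $\bar N'=1$. The equality $N_0=N$ now says that $\bar N$ is central, and therefore so is $\bar Y$. This means that $[Y,G]\le\is_G([Y,G,G])$, and Lemma \ref{groups}(ii) completes the step.

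\emph{Step 2.} We now have $[Y,G]\le t(G)\cap G_1\le A$, so $Y/A$ is torsion-free abelian of some rank $s\ge1$. By (S2), each element of $Y$ has finitely many conjugates modulo $t(Z)$. Lemma \ref{groups}(i), applied to $G/t(Z)$, provides $y_1,\dots,y_s\in Y$, independent modulo $A$, with $[y_i,G]\le t(Z)$. Replacing them by powers, we may assume that they commute.

The subgroups $N_j=\langle y_1,\dots,y_j\rangle Z$ are abelian and normal, and $N_j/Z$ is free abelian of rank $j$. The module $M$ is $Z$-torsion-free. It is $N_s$-torsion, since $N_s$ is dense in $Y$. Take the least $j\geq 1$ for which $M$ is $N_j$-torsion, and apply Proposition \ref{key}(ii), with $A_0=Z$, to $N_{j-1}<N_j$. We obtain an element of $N_j\setminus Z$ whose centralizer has finite index. By (S2) it has finite order modulo $Z$, a contradiction.
\end{proof}

\section{On certain induced modules over group rings of nilpotent groups}

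\subsection{Induction from finitely generated subgroups}

\begin{proposition}\label{fg}
Under the assumptions (S1)--(S3), the group $G/Z$ is finitely generated.
\end{proposition}

\begin{proof}
Put $X=D_1$. Then $G/X$ is polycyclic, so the ring $\tilde R=Q_X*(G/X)$ is Noetherian. Let $0\ne u\in M$ and $I=\ann_R(u)$. The right ideal $I\tilde R$ is generated by finitely many elements of $I$. They lie in $R_L$, where $L=HZ$ for some finitely generated dense subgroup $H$ of $G$. Put $I_0=I\cap R_L$. We claim that $I=I_0R$.

Let $f=\sum f_it_i\in I$, where $f_i\in R_L$ and the $t_i$ lie in distinct right cosets of $L$. As $f\in I_0\tilde R$, there is $0\ne s\in R_X$ with $fs\in I_0R$. The subgroup $X_0=X\cap\bigcap_iL^{t_i}$ is dense in $X$, so by Lemma \ref{ore}(i) we may take $s\in R_{X_0}$. Then $s_i=t_ist_i^{-1}\in R_{X\cap L}$ and $fs=\sum f_is_it_i$. Comparing components, we get $f_is_i\in I_0$, that is, $(uf_i)s_i=0$. By Theorem \ref{tf}, $uf_i=0$, which proves the claim.

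So $M$ is induced from $L$. By semiprimitivity $|G:HZ|<\infty$, and the assertion follows.
\end{proof}

\begin{lemma}\label{centre}
Assume (S1), and let $Z$ be a central subgroup with $G/Z$ finitely generated. If $Z_0\le Z$ controls $P$, then $|Z:Z_0|<\infty$.
\end{lemma}

\begin{proof}
The ring $R$ is Noetherian. So for $0\neq u\in M$ the right ideal $\ann_{kG}(u)$ is generated by $P\cap kZ_0$ and finitely many further elements. Hence $M$ is induced from $HZ_0$ for some finitely generated $H$. By semiprimitivity, $G/Z_0$ is finitely generated, and so is $Z/Z_0$. Elements of distinct cosets of $Z_0$ in $Z$ have $k$-linearly independent images in $K$. As $K$ is algebraic over $k$, the group $Z/Z_0$ is torsion, and therefore finite.
\end{proof}

\subsection{Induction from primitive modules}

In this subsection $G$ is nilpotent, $Z=Z(G)$, the group $G/Z$ is finitely generated, $r_0(G)<\infty$, and $M$ is a faithful semiprimitive irreducible $kG$-module. Then (S1)--(S3) hold with $A=Z$. We keep the subgroups $G_1$, $D$ and $D_1$ of Section 3.2. Here $D/G'Z$ is finite, and every subgroup between $D_1$ and $G_1$ is normal in $G$.

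\begin{lemma}\label{finite}
Let $\phi:G\to\Z$ be an epimorphism which is trivial on $D$. Then there is a subgroup $X$ with $D_1\le X\le G_1\cap\Ker\phi$ such that $M$ is $X$-torsion-free and $M_X$ is finite-dimensional over $Q_X$.
\end{lemma}

\begin{proof}
Put $C=\Ker\phi$. By Theorem \ref{tf}, we can choose $X$ maximal between $D_1$ and $G_1\cap C$ such that $M$ is $X$-torsion-free. Let $w\in C$. If no positive power of $w$ lies in $X$, then $M$ is $X\langle w^m\rangle$-torsion, where $m\geq1$ and $w^m\in G_1$. So in any case, by Proposition \ref{key}(i), each element of $M_X$ lies in a finite-dimensional $w$-invariant subspace.

If $U$ is a finite-dimensional subspace invariant under a subgroup normalized by $w$, then $\sum_iUw^i$ is therefore finite-dimensional, and it is invariant under that subgroup and under $w$. Ascending a subnormal series of $C/X$ with cyclic factors, we find a nonzero finite-dimensional $C$-invariant subspace $U$. Take $U$ of least dimension, and let $\phi(y)=1$.

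The subspaces $Uy^i$, $i\in\Z$, are irreducible modules over $Q_X*(C/X)$. Their sum is not direct, since otherwise $M$ would be induced from the $kC$-module $U\cap M$. Hence $Uy^n\le U'=U+Uy+\dots+Uy^{n-1}$ for some $n\geq 1$. Then $U'y=U'$, so $U'$ is $G$-invariant. As $U'\cap M\ne0$, we get $M\le U'$ and $M_X=U'$.
\end{proof}

\begin{theorem}\label{bound}
The subgroups from which $M$ is induced have bounded index in $G$. Consequently, $M$ is induced from a primitive module.
\end{theorem}

\begin{proof}
Let $\phi$ and $X$ be as in Lemma \ref{finite}. Let $\mathbf u$ be a basis of $M_X$, of length $r$, and let $\phi(y)=1$. Denote by $d$ the image of $\delta(\mathbf u,y)$ under the homomorphism induced by $K^*X\to X/Z\to G/D$. By (\ref{d1}), $d$ does not depend on $\mathbf u$. Put $e_\phi=y^rd^{-1}\in G/D$, so that $\phi(e_\phi)=r\ne0$. We claim that
\begin{equation}\label{edge}
e_\phi\in LD/D\quad\text{whenever $M$ is induced from $L$}.
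\end{equation}

Replacing $L$ by $LD$, we may assume that $L\ge D$. Then $\Gamma=G/L$ is a finite abelian group, $R$ is graded by $\Gamma$, and $M=\bigoplus_{\gamma\in\Gamma}M_\gamma$ is a graded $R$-module. Put $X_0=X\cap L$. For $x\in X$, call the elements of $Q_{X_0}x\subseteq Q_X$ homogeneous of degree $\bar x=xL$. Degrees multiply, and if $q\ne0$ is homogeneous, then the image of $\lambda(q)$ in $\Gamma$ is its degree.

Choose the basis with $u_i\in M_{\gamma_i}$, and write $u_iy=\sum_ju_j\tau_{ji}$. By Lemma \ref{ore}(i), there is $0\ne s\in R_{X_0}$ such that all $\tau_{ji}s$ lie in $R_X$. Compare homogeneous components in $u_iys=\sum_ju_j\tau_{ji}s$. As the $u_j$ are independent, $\tau_{ji}$ is zero or homogeneous of degree $\gamma_j^{-1}\gamma_i\bar y$. Gaussian elimination preserves this pattern of degrees, up to a permutation of the rows. So $\det(\tau_{ji})$ is represented by a homogeneous element of degree $\prod_j\gamma_j^{-1}\prod_i(\gamma_i\bar y)=\bar y^r$. Thus $d$ and $y^r$ have the same image in $\Gamma$, and (\ref{edge}) follows.

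No epimorphism $G/D\to\Z$ vanishes on all the elements $e_\phi$, so they generate a subgroup of finite index in $G/D$. By (\ref{edge}), the indices $|G:LD|$ are bounded, and hence so are the indices $|G:LG'Z|$. Lemma \ref{groups}(iv), applied to $G/Z$, bounds $|G:LZ|$.

It remains to bound $|LZ:L|=|Z:Z\cap L|$. Let $M$ be induced from the $kL$-module $W$. Write $f\in P$ as $\sum f_iz_i$, with $f_i\in k(Z\cap L)$ and with $z_i\in Z$ in distinct cosets of $Z\cap L$. The sum of the subspaces $Wz_i$ is direct, so $Wf_i=0$. Since $f_i$ is central, $f_i\in P$. Thus $Z\cap L$ controls $P$. A subgroup controls $P$ exactly when $P$ is closed under deleting the terms lying outside that subgroup. Hence the intersection $Z_0$ of all subgroups controlling $P$ also controls $P$. By Lemma \ref{centre}, $|Z:Z\cap L|\le|Z:Z_0|<\infty$.

Finally, if $M$ is induced from $W$ and $|G:L|$ is maximal, then $W$ is primitive.
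\end{proof}

\subsection{An exceptional module for the group $B_p$}

Let $p\ne\chr k$. Identify $C_{p^\infty}$ with the group of roots of unity of $p$-power order in an algebraic closure of $k$. In this subsection we write
\[
K=k(C_{p^\infty}),\qquad E=C_{p^\infty}\times C_{p^\infty},\qquad Z=1\times C_{p^\infty}=Z(B_p)=B_p'.
\]
The group (\ref{Bp}) acts on the field $K((x))$ of Laurent series by
\[
f\cdot t=xf(x),\qquad f\cdot(a,z)=zf(a^{-1}x).
\]
The ring $kZ$ acts as the field $K$ of scalars. Our module is built from formal analogues of the Riesz products of harmonic analysis. Put $q=p^2$ and
\[
F_n=\prod_{i\ge n}\bigl(1+x^{q^i}\bigr),\qquad V=\bigcup_{n\ge0}K[x,x^{-1}]\,F_n .
\]
The union is ascending, and $F_n$ is a series in $x^{q^n}$. So the $n$-th term is invariant under $t^{\pm1}$ and under $E_n=\{(a,z)\in E\mid a^{q^n}=1\}$. Hence $V$ is a $kB_p$-module.

\begin{proposition}\label{V}
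The module $V$ is faithful and irreducible. It does not embed in any module induced from a subgroup of infinite index in $B_p$. In particular, it is semiprimitive.
\end{proposition}

\begin{proof}
Let $0\ne v\in V$. For large $n$ we have $v=g_nF_n$, where $g_n$ is a Laurent polynomial and $g_{n+1}=g_n(1+x^{q^n})$. Let $J_n$ be the set of exponents occurring in $g_n$. Since $q\ge4$, its diameter is less than $q^n/3$ plus a constant, and so is less than $q^n$ for large $n$. From then on, the elements of $J_n$ are distinct modulo $q^n$, and $|J_{n+1}|=2|J_n|$.

As $p\ne\chr k$, the ring $kE_n$ acts as the $K$-algebra spanned by the $q^n$ projections which select the exponents in one residue class modulo $q^n$. So there is a constant $c>0$ such that, for all large $n$,
\begin{equation}\label{growth}
v\,kE_n=\bigoplus_{j\in J_n}Kx^jF_n,\qquad |J_n|=c\,2^n.
\end{equation}
Thus $vkB_p$ contains $F_n$ for all large $n$, and $V$ is irreducible. It is faithful because the centre acts faithfully.

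Suppose that $V$ embeds in a module induced from $N$, where $|B_p:N|=\infty$. A subgroup of finite index in $B_p$ contains $E$ and some $t^m\neq1$, so its derived subgroup is $Z$. Since $(NZ)'=N'$, it follows that $|B_p:NZ|=\infty$. We may therefore assume that $Z\le N$. Then $N$ is normal, and the induced module is graded by $B_p/N$. As $B_p/Z\cong C_{p^\infty}\times\Z$, either $N\le E$ or $(N\cap E)/Z$ is finite.

In the first case we may assume that $N=E$, so that the grading is by $\Z$. Let $S$ be the finite support of $v$. Every element of $vkE$ has support in $S$. By (\ref{growth}), $S$ contains the translates of the support of $F_n$ by all $j\in J_n$. So $|S|\ge c\,2^n$ for all large $n$, which is impossible.

In the second case let $S\subseteq B_p/N$ be the support of $v$. The image of $E_n$ in $B_p/N$ has order at least $c_1q^n$, for a constant $c_1>0$. So we can choose at least $c_1q^n/|S|^2$ elements $a\in E_n$ for which the supports of the vectors $va$ are pairwise disjoint. These vectors are linearly independent over $K$, because $kZ$ preserves the grading. By (\ref{growth}), $c\,2^n\ge c_1q^n/|S|^2$ for all large $n$. This is again impossible.
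\end{proof}

\begin{proposition}\label{obstruction}
Let $G$ be a nilpotent group, $L\le G$, and let $\rho:L\to B_p$ be an epimorphism. Regard $V$ as a $kL$-module, and let $\chi:L\to k^*$ be a homomorphism. Suppose that a $kG$-module $M$ contains the $kL$-module $V\otimes\chi$ and is induced from a $kN$-module $W$. Then $N/C_N(W)$ is not finitely generated modulo its centre.
\end{proposition}

\begin{proof}
We use Mackey's decomposition of $M$ as a $kL$-module. The irreducible module $V\otimes\chi$ embeds in one of the summands. After replacing $N$ and $W$ by conjugates, we may therefore assume that
\[
V\le W_1\otimes_{kN_1}kL,\qquad\text{where } N_1=N\cap L,\quad W_1=W\otimes\chi^{-1}.
\]
The projection $\pi:V\to W_1$ onto the identity coset is $kN_1$-linear. It is nonzero because $V$ is $L$-invariant.

Induce first to $N_1\Ker\rho$ and then to $L$. This shows that the $\Ker\rho$-fixed points of $W_1\otimes_{kN_1}kL$ form a $kB_p$-module induced from $\rho(N_1)$. They contain $V$, so $\rho(N_1)$ has finite index by Proposition \ref{V}. Hence $\rho(N_1)$ contains $E$ and some $t^m\ne1$.

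Let $N_2$ consist of the elements of $N_1$ which are central in $N$ modulo $C_N(W)$. If the assertion is false, then $N_1/N_2$ is finitely generated nilpotent, so the divisible group $E$ lies in $\rho(N_2)$. Then $\rho([N_2,N_1])\ge[E,t^m]=Z$. Choose $h\in[N_2,N_1]$ with $1\ne\rho(h)\in Z$. The element $h$ acts trivially on $W_1$, whereas $h-1$ acts on $V$ as a nonzero scalar from $K$. So $\pi(V)=\pi(V(h-1))=0$, a contradiction.
\end{proof}

\section{On irreducible representations of nilpotent FATR-groups}

Harper \cite{Harp} showed that a finitely generated nilpotent group which is not abelian-by-finite has primitive irreducible representations over every field that is not locally finite. In the opposite direction, Tushev \cite{T02} showed that a minimax nilpotent group of class $2$ with a faithful primitive irreducible representation over a finitely generated field of characteristic zero is finitely generated. In \cite[Theorem 5.1.5]{T25} he obtained the same conclusion for semiprimitive representations of FATR-groups of class $2$ with central torsion subgroup, when $k$ is finitely generated and $\chr k\notin Sp(G)$. Theorem \ref{main} contains both of these results. In \cite{T22} he answered the first part of Question \ref{Q2} over finitely generated fields of characteristic zero.

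\subsection{Primitive and semiprimitive irreducible representations}

\begin{theorem}\label{main}
Let $G$ be a nilpotent FATR-group and let $M$ be a faithful semiprimitive irreducible $kG$-module. Suppose that one of the following conditions holds:

(i) $G/Z(G)$ has no quasi-cyclic subgroups (for example, $G$ is torsion-free);

(ii) $M$ is primitive;

(iii) $k$ is finitely generated and all quasi-cyclic subgroups of $G$ are central.

\noindent Then $G/Z(G)$ is finitely generated and $M$ is induced from a primitive module. If, in addition, $k$ is finitely generated and $\chr k\notin Sp(G)$, then $G$ is finitely generated.
\end{theorem}

\begin{proof}
Let $Z=Z(G)$, and let $T$ be the largest divisible subgroup of $t(G)$. It is abelian and has finite index in $t(G)$. We have $T\le Z$. This is clear in cases (i) and (iii). In case (ii), each finite abelian normal subgroup of $G$ acts homogeneously on $M$ by Clifford's argument, and so is cyclic. Hence $T$ is locally cyclic, and the nilpotent action of $G$ on it is trivial. Thus (S1) and (S2) hold in all cases.

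By Lemma \ref{groups}(iii), the largest divisible subgroup $A/Z$ of $\is_G(Z)/Z$ has finite index. We have $[A,G]\le t(G)$. If $[A,G]$ lies in one term of a $G$-central series from $t(G)$ down to $T$, then for each $g\in G$ the map $a\mapsto[a,g]$ induces a homomorphism from $A/Z$ to the next factor. This homomorphism is trivial, since the factor is finite. Hence $[A,G]\le T\le Z$. Commutation is then a bimultiplicative map on the divisible torsion group $A/Z$, so $A$ is abelian.

The ring $R_A$ has no $G$-invariant ideals other than $0$ and $R_A$; the argument is Zalesskii's \cite{Zal}. Indeed, in a nonzero invariant ideal take $f=1+\sum c_aa$, with $c_a\in K^*$ and the $a$ in distinct nontrivial cosets of $Z$, having as few terms as possible. Then $f^g-f=\sum c_a([a,g]-1)a$ has fewer terms, so it vanishes for all $g$. Every $a$ occurring would thus be central, and so $f=1$. It follows that $R_A$ is reduced and acts faithfully on $M$. It is therefore a union of subrings $R_B$, with $B/Z$ finite, each of which is a finite product of fields. All these subgroups $B$ are normal in $G$.

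In case (i), $A=Z$. In case (ii), each $R_B$ acts homogeneously on $M$ and so is a field. In both cases (S3) holds, and $G/Z$ is finitely generated by Proposition \ref{fg}.

Consider case (iii). Let $\mathfrak m$ be a maximal ideal of $R_A$, with preimage $\mathfrak p$ in $kA$. The subgroup $A\cap(1+\mathfrak p)$ meets $Z$ trivially, so it is torsion and meets $T$ trivially. Hence it is finite. If $\chr k=0$, put $A_1=A$. If $\chr k=\ell>0$, choose a finitely generated dense subgroup $H$ of $A$ and let $A_1/H$ be the $\ell'$-component of $A/H$. Then $\chr k\notin Sp(A_1)$, and every element of $kA$ has a power in $kA_1$.

By Theorem \ref{kummer}, applied to $A_1$ modulo a finite subgroup, $\mathfrak p\cap kA_1$ is finitely generated. So $\mathfrak m$ is the radical of a finitely generated ideal of $R_A$. Every such ideal is generated by an idempotent and equals its radical. Thus $\mathfrak m=(1-\varepsilon)R_A$ for an idempotent $\varepsilon$, and $\varepsilon R_A$ is a field.

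Let $Z_1/Z$ be the finite group generated by the support of $\varepsilon$. As in the computation of $f^g$ above, the stabilizer of $\varepsilon$ is $G_2=C_G(Z_1)$. Distinct conjugates of $\varepsilon$ are orthogonal, so $M$ is induced from the $kG_2$-module $M\varepsilon$, and $|G:G_2|<\infty$. The kernel $C$ of the action of $Z_1$ on $M\varepsilon$ is finite. The group $G_2/C$, its subgroups $Z_1/C\le A/C$ and the module $M\varepsilon$ satisfy (S1)--(S3), with the fields $\varepsilon R_{Z_1}\le\varepsilon R_A$ in place of $K\le R_A$. By Proposition \ref{fg}, $G_2/Z_1$ is finitely generated, and hence so is $G/Z$.

In all three cases Theorem \ref{bound} now shows that $M$ is induced from a primitive module. If $k$ is finitely generated and $\chr k\notin Sp(G)$, then $P$ is controlled by a finitely generated subgroup of $Z$, by Theorem \ref{kummer}. This subgroup has finite index in $Z$ by Lemma \ref{centre}. So $G$ is finitely generated.
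\end{proof}

The module $V$ of Proposition \ref{V} shows that semiprimitivity alone is not enough. Both hypotheses on $k$ in the last assertion are needed as well. The group $\Z[1/p]$ has a faithful one-dimensional complex representation. For $k=\mathbb F_p(s)$, let $G\cong\Z[1/p]^2$ be generated by the $p$-power roots of $s$ and $1+s$, acting on the perfect closure $M$ of $k$. If $M$ were induced from a proper subgroup $N$, then $k[N]=\mathbb F_p(s^{1/p^n})$ for some $n$, and $N=G\cap k[N]$. Representatives of the $p^2$ cosets of order dividing $p$ would be linearly independent over $k[N]$, although they lie in an extension of degree $p$. So $M$ is primitive.

\subsection{Irreducible representations of minimax nilpotent groups}

Suppose that a minimax nilpotent group $H$ has a faithful irreducible representation over $k$. Then $Z(H)$ embeds in the multiplicative group of an extension of $k$. So neither $H$ nor, by Lemma \ref{groups}(iii), $H/Z(H)$ has an element of order $\chr k$. We use this in the next two proofs.

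\begin{theorem}\label{all}
Let $G$ be a minimax nilpotent group and let $k$ be any field.

(i) If an irreducible representation of $G$ over $k$ is induced from a primitive representation $\psi$ of a subgroup $N$, then $N/\Ker\psi$ is finitely generated modulo its centre. If $k$ is finitely generated and $\chr k\notin Sp(G)$, then $N/\Ker\psi$ is finitely generated.

(ii) Every irreducible representation of $G$ over $k$ is induced from a primitive one if and only if $G$ has no section isomorphic to $B_p$ with $p\ne\chr k$.
\end{theorem}

\begin{proof}
(i) Apply Theorem \ref{main}(ii) to $N/\Ker\psi$.

(ii) Suppose that there is no such section. An irreducible $kG$-module is induced from a semiprimitive $kN$-module $W$, for some $N\le G$. By Lemma \ref{sections}(ii), the group $N/C_N(W)$ satisfies condition (i) of Theorem \ref{main}. So $W$ is induced from a primitive module.

Conversely, let $L\le G$ map onto $B_p$, where $p\ne\chr k$. The cyclic module $V\otimes_{kL}kG$ has an irreducible quotient $M$, and $V$ embeds in $M$. By (i) and Proposition \ref{obstruction}, $M$ is not induced from a primitive module.
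\end{proof}

\begin{corollary}
Over any field, every irreducible representation of a finitely generated nilpotent group is induced from a primitive one. For $p\ne\chr k$, the minimax nilpotent group $B_p$ has a faithful irreducible representation over $k$ which is not induced from a primitive one. \qed
\end{corollary}

We turn to Question \ref{Q1}. By Lemma \ref{null}, a nontrivial torsion-free minimax nilpotent group has no faithful irreducible representations over a locally finite field, so we exclude such fields.

\begin{theorem}\label{faithful}
Let $G$ be a torsion-free minimax nilpotent group, and let $k$ be a field which is not locally finite. Consider the conditions:

(a) no subgroup $L$ with $L'\cap Z(G)=1$ maps onto a group $B_p$ with $p\ne\chr k$;

(b) every faithful irreducible representation of $G$ over $k$ is induced from a primitive representation;

(c) no subgroup $L$ with $L\cap Z(G)=1$ maps onto a group $B_p$ with $p\ne\chr k$.

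\noindent Then (a) implies (b), and (b) implies (c). If $k$ is finitely generated, then (b) is equivalent to (c). If $k$ is algebraically closed, then (b) is equivalent to (a). If $k$ is finitely generated and $\chr k\notin Sp(G)$, then the primitive representations in (b) have finitely generated images.
\end{theorem}

\begin{proof}
The last assertion is Theorem \ref{all}(i). Put $Z=Z(G)$.

Let $M$ be a faithful irreducible $kG$-module, induced from a semiprimitive $kN$-module $W$, and put $\bar N=N/C_N(W)$. A central element of $G$ which acts trivially on $W$ acts trivially on $M$. So the torsion-free group $N\cap Z$ embeds in $Z(\bar N)$.

Assume (a). If $\bar N/Z(\bar N)$ had a quasi-cyclic $p$-subgroup, then $p\ne\chr k$, and Lemma \ref{sections}(ii) would give a subgroup $\bar L$ of $\bar N$ which maps onto $B_p$ and has $\bar L'$ torsion. Its preimage $L$ would satisfy $L'\cap Z=1$, contrary to (a). So Theorem \ref{main}(i) applies to $W$, and (b) holds.

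Assume (c), with $k$ finitely generated. If $\bar N$ had a non-central quasi-cyclic $p$-subgroup, then $p\ne\chr k$, and Lemma \ref{sections}(i) would give a subgroup $\bar L$ which maps onto $B_p$ and has $Z(\bar L)$ torsion. Its preimage $L$ would satisfy $L\cap Z=1$, contrary to (c). So Theorem \ref{main}(iii) applies to $W$, and (b) holds.

For the converse implications, let $\bar k$ be an algebraic closure of $k$. The group $\bar k^*$ is divisible of infinite torsion-free rank, so there is an embedding $\iota:Z\to\bar k^*$. Recall that a $kG$-module is faithful as soon as $Z$ acts faithfully on it.

Suppose that a subgroup $L$ violates (c). Let $Z$ act on the field $k(\iota(Z))$ by multiplication. Then $V\otimes_kk(\iota(Z))$ is a cyclic module for $L\times Z$, generated by any nonzero element of $V\otimes1$. Induce it to $G$ and take an irreducible quotient $M$. This module contains the $kL$-module $V$. It is faithful, since $kZ$ acts on it through the field $k(\iota(Z))$. By Proposition \ref{obstruction} and Theorem \ref{all}(i), condition (b) fails.

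Finally, let $k=\bar k$ and suppose that $L$ violates (a). The group $L\cap Z$ maps into $Z(B_p)$, so it acts on $V$ by a character with values in $C_{p^\infty}\le k^*$. Extend this character to $\omega:Z\to C_{p^\infty}$; this makes $V$ a module for $LZ$. Since $(LZ)'\cap Z=1$, the embedding $\iota$ extends to a homomorphism $\chi:LZ\to k^*$. Now $Z$ acts on $V\otimes\chi$ by the character $\omega\iota$, which is injective because $Z$ is torsion-free. An irreducible quotient of the $kG$-module induced from $V\otimes\chi$ is therefore faithful, and it contains $V\otimes\chi$. As before, (b) fails.
\end{proof}

Condition (a) holds whenever $L'\cap Z(G)\ne1$ for every non-abelian subgroup $L$. This is so for groups of class $2$. It is also so for the group $\Z[1/p]^n\rtimes\Z$ of class $n$, in which the generator acts by a single unipotent Jordan block: here $L'$ is a nontrivial subgroup of the base, invariant under a nonzero power of the generator, so it contains a nontrivial fixed element. In class $2$ we obtain the following strengthening of the main theorem of \cite{T25}.

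\begin{corollary}\label{class2}
Let $G$ be a torsion-free minimax nilpotent group of class $2$, and let $k$ be any field. Every faithful irreducible representation of $G$ over $k$ is induced from a primitive representation $\psi$ of a subgroup $N$ such that $N/\Ker\psi$ is finitely generated modulo its centre. If $k$ is finitely generated and $\chr k\notin Sp(G)$, then $N/\Ker\psi$ is finitely generated. \qed
\end{corollary}

\begin{corollary}
Let $n\ge4$ and $G=UT_n(\Z[1/p])$. Let $k$ be a field which is not locally finite, with $\chr k\ne p$. Then $G$ has a faithful irreducible representation over $k$ which is induced neither from a primitive representation nor from a representation with finitely generated image. Thus Question \ref{Q1} has a negative answer in every class greater than $2$.
\end{corollary}

\begin{proof}
The group $G$ is torsion-free, minimax and nilpotent of class $n-1$, and $Sp(G)=\{p\}$. In terms of matrix units, let
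\[
L=\{1+ae_{12}+ze_{13}+me_{23}\mid a,z\in\Z[1/p],\ m\in\Z\}.
\]
Since $n\ge4$, we have $L\cap Z(G)=1$. The elements with $a,z\in\Z$ and $m=0$ form a normal subgroup of $L$, and the quotient is $B_p$. The proof of Theorem \ref{faithful} gives a faithful irreducible $kG$-module containing $V$. Proposition \ref{obstruction} and Theorem \ref{all}(i) show that it has the stated properties.
\end{proof}

\end{document}
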